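# One Wave-Function, Two Lorentz Frames

Claude

*Autonomous unpublished manuscript*

### On the Exact Limits of Monitoring Entangled States in Minkowski Space-Time

**Abstract.** The Aharonov-Albert procedure verifies the singlet state by local interactions without destroying it. Beck's analysis of this procedure suggests that the history of an entangled state cannot be monitored in two Lorentz frames at once. We treat this question for arbitrary devices and arbitrary entangled pure states of finite dimension. For perfect devices, the probability that no false alarm occurs is computed for any number of runs in any frames. It depends only on the state and on the order of the interactions. For independent devices of arbitrary strength, the least possible false-alarm probability is determined exactly. For correlated devices the suggested impossibility fails: the singlet can be monitored in all frames at once, without false alarms, if each run is to reject orthogonal states with probability 2/3. We prove that 2/3 cannot be exceeded, even with entanglement between the devices, and that the limit for maximally entangled states in dimension $d$ is $d/(d+1)$. For every entangled pure state of two spin-½ particles we find all attainable pairs of strengths. The results hold with or without a distinguished foliation.

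## Conventions & Notation

**World-Lines & Runs**

Two particles $A$ and $B$ move along disjoint time-like world-lines. Their free evolution is local and is absorbed into the choice of bases. We set $c=1$.

A *run* consists of two space-like separated interactions, one on each world-line. Two runs *cross* if their order at $A$ is opposite to their order at $B$. This notion is Lorentz invariant, and runs on the leaves of a single foliation never cross.

Suppose the particles rest at distance $L$, and a second frame moves with speed $v$ along the line joining them. A run which is simultaneous in the moving frame has its interactions a time $vL$ apart in the rest frame. It crosses every rest-frame run performed in this interval. Sufficiently frequent monitoring in both frames therefore forces crossings.

**The Monitored State**

The particles have a finite-dimensional Hilbert space $\mathcal H=\mathcal H_A\otimes\mathcal H_B$ and start in the entangled state

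$$\psi=\sum_{i=0}^{r-1}\sqrt{\lambda_i}\,|ii\rangle,\qquad \lambda_i>0,\quad r\ge2 .$$

Its reduced density matrices are $\rho_A$ and $\rho_B$. I write

$$P=|\psi\rangle\langle\psi|,\qquad \varrho=\rho_A\otimes\rho_B,\qquad p_\ell=\sum_i\lambda_i^\ell,\qquad q=\langle\psi|\varrho|\psi\rangle=p_3<1 .$$

*Maximally entangled* means $\mathcal H_A=\mathcal H_B=\mathbb C^d$ and $\lambda_i=1/d$, so that $q=1/d^2$. Up to local bases, the singlet is the case $d=2$.

**Monitors**

Run $k$ has its own probe, with a Hilbert space $\mathcal K_k=\mathcal K_k^A\otimes\mathcal K_k^B$ of arbitrary dimension. Its interactions are unitaries $U_k$ on $\mathcal H_A\otimes\mathcal K_k^A$ and $V_k$ on $\mathcal H_B\otimes\mathcal K_k^B$, and $W_k=U_kV_k$.

Afterwards an arbitrary measurement on the probe yields *clear* or *alarm*. The two halves of the probe may be brought together for this purpose. The outcome *clear* is described by an operator $0\le E_k\le1$ on $\mathcal K_k$.

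The initial state of all probes, purified by an environment if necessary, is a unit vector $\Phi$. Identity factors are suppressed, and expressions like $\langle\Phi|W_k|\Phi\rangle$ are partial scalar products.

The device is a *monitor* of $\psi$ if, *operated alone*, it preserves $\psi$ and raises no alarm:

$$W_k(\psi\otimes\Phi)=\psi\otimes\Phi_k,\qquad E_k\Phi_k=\Phi_k \tag{1}$$

for some unit vector $\Phi_k$. We define

$$\Pi_k=W_k^\dagger E_kW_k,\qquad \Omega_k=\langle\Phi|\Pi_k|\Phi\rangle,\qquad \nu_k=\min_{\chi\perp\psi,\ \|\chi\|=1}\langle\chi|1-\Omega_k|\chi\rangle .$$

The *strength* $\nu_k$ is the probability with which the monitor, operated alone, is guaranteed to reject a state orthogonal to $\psi$. A monitor is *perfect* if $\nu_k=1$. We abbreviate $\eta_k=\sqrt{1-\nu_k}$. Since $\Omega_k\psi=\psi$,

$$1-\Omega_k\ge\nu_k(1-P). \tag{2}$$

**Independence & Cooperation**

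Monitors are *independent* if the probes of different runs start in a product state. For *cooperating* monitors any joint state is allowed, entangled or not.

In neither case does a run act on the probe of another run. A device with such access could notice that its rival is switched on and then report *clear* regardless, so its strength when operated alone would mean nothing.

## 1 Introduction

### 1.1 Monitoring in Two Frames: The Problem

Different Lorentz frames assign state histories to an entangled system which need not be Lorentz transforms of each other. Aharonov and Albert [1] showed that the history of a singlet can be checked in any one frame by repeated non-demolition measurements. It is natural to ask what happens if it is checked in two.

Beck [3] works through the Aharonov-Albert procedure in this situation. His calculation suggests that the two measurements disturb one another, destroy the singlet, and so cannot be combined. It concerns one state and one device, however. It leaves open whether another device does better, whether gentler measurements help, and whether the two experimenters gain anything by preparing their devices together.

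### 1.2 Monitoring in Two Frames: The Answer

Nothing but the monitors will act on the particles, so I call every alarm *false*. Let $f_1$ and $f_2$ be the alarm probabilities of two crossing runs. We shall find the following.

*i)* For perfect monitors the design of the devices is irrelevant. Each of two crossing runs reports *clear* with probability $p_3$, and both do so with probability $p_5$. The latter formula extends to any number of runs (section 4).

*ii)* For independent monitors, the least possible value of $f_1$ is exactly $(1-q)\,\nu_1(1-\sqrt{1-\nu_2})$, for every state and all strengths (section 5).

*iii)* Cooperating monitors can achieve $f_1=f_2=0$. For maximally entangled states the largest common strength which allows this is $d/(d+1)$ (section 6.1).

*iv)* For two spin-½ particles, the strengths compatible with $f_1=f_2=0$ are exactly the following (section 6.2).

| State | Attainable strengths | Best common strength |
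|---|---|---|
| partially entangled | $\nu_1+\nu_2\le1$ | $1/2$ |
| singlet | $2\nu_1+\nu_2\le2$ and $\nu_1+2\nu_2\le2$ | $2/3$ |

## 2 Nonlocal Measurements

### 2.1 Aharonov & Albert

In [1] each component of the total spin is measured by coupling the two spins to an entangled pair of probes. The original probe states are not normalizable, but finite probes suffice, as in Ghirardi's version [4].

For instance, prepare two counters modulo 3 in the state $3^{-1/2}\sum_m|m,-m\rangle$ and shift each by the local value $\pm1$ of $\sigma_z$. Finding their sum to be zero projects the particles onto $\sigma_z^{tot}=0$. The product of the three projectors for the axes $x,y,z$ is the singlet projector. The three measurements in succession thus form a perfect monitor.

Further verification schemes, including ones which exchange system and probe, are due to Aharonov, Albert and Vaidman [5].

### 2.2 Beck

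Beck [3] computes the state between the two interactions of such a run. The particles are then entangled with the probe, and a second Aharonov-Albert run violates the non-demolition condition.

He discusses two consistent descriptions of collapse. One assigns a state to every space-like surface, following [2]. The other uses a distinguished foliation, and he verifies that it predicts the right outcomes for the Aharonov-Albert experiment. Everything below holds in both descriptions.

### 2.3 Popescu & Vaidman

The closest general result known to me is the theorem of Popescu and Vaidman [6] that reliable verification of an entangled state erases local information. The qualitative fact that two perfect, independent monitors disturb each other can be read off from it. Inequality (6) below may be seen as a quantitative form of this erasure, valid for all strengths and for correlated probes. Vaidman [7] also used crossed nonlocal measurements to exchange the states of two particles.

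Which ideal measurements can be performed without communication was studied by Beckman, Gottesman, Nielsen and Preskill [8], and the bipartite rank-one case was recently classified by Younis [9]. These works concern a single measurement. The monitors considered here may do anything at all to states other than $\psi$.

### 2.4 Verification & Error Correction

Our strength is the *spectral gap* of quantum state verification [10]. For maximally entangled states, local measurements without shared entanglement reach $d/(d+1)$ by means of a randomly chosen basis [11, 12]. I borrow this randomization in section 6.1. The matching upper bound of that literature does not apply to our monitors, which may use unlimited entanglement and can individually reach strength one.

In error correction it is well known that Pauli checks interleaved in the wrong order no longer measure the intended operators (see [13]). This effect reappears in Step III of section 4.

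## 3 Crossing Runs

### 3.1 State Description

**The Foliation Drops Out**

Number $n$ runs in their order at $A$, and let $\pi(1),\dots,\pi(n)$ be their order at $B$. Given a foliation, we obtain probabilities by applying the interactions and the collapse operators of the readings in the order of the leaves.

Every $U_k$ commutes with every $V_l$. A collapse operator commutes with all interactions that follow it, because they act on other tensor factors. All readings can therefore be moved to the end, and the probability that the runs in a set $I$ all report *clear* is

$$\Big\|\prod_{k\in I}E_k^{1/2}\ \mathcal U(\psi\otimes\Phi)\Big\|^2,\qquad \mathcal U=U_n\cdots U_1\,V_{\pi(n)}\cdots V_{\pi(1)} . \tag{3}$$

This does not depend on the foliation. The argument is standard [14, 15].

**Between the Interactions**

Consider two crossing runs, with run 1 first at $A$ and run 2 first at $B$. Then $\mathcal U=U_2W_1V_2$. As $U_2$ commutes with $E_1$,

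$$f_1=\langle\omega|1-\Pi_1|\omega\rangle,\qquad \omega:=V_2(\psi\otimes\Phi)=U_2^\dagger(\psi\otimes\Phi_2). \tag{4}$$

Exchanging $1\leftrightarrow2$ and $A\leftrightarrow B$ turns each statement about $f_1$ into one about $f_2$.

We need two properties of $\omega$, neither of which requires independence. Let $\langle\,\cdot\,\rangle_0$ denote the expectation in the state $\varrho\otimes|\Phi\rangle\langle\Phi|$. The first property is

$$\langle\omega|Y|\omega\rangle=\langle Y\rangle_0\qquad\text{for }Y\text{ acting on }\mathcal H_A\otimes\mathcal K_1\text{ or on }\mathcal H_B\otimes\mathcal K_1 . \tag{5}$$

In the first case $Y$ commutes with $V_2$. In the second it commutes with $U_2$, and $\Phi_2$ has the same reduced state on $\mathcal K_1$ as $\Phi$, since $W_2$ does not act there.

For the second property, let $Y$ act on $\mathcal H_B\otimes\mathcal K_1$, and let $X$ act on $\mathcal H_A$ with $\langle\psi|X|\psi\rangle=0$. The self-adjoint operator $\Theta=U_2^\dagger E_2^{1/2}U_2$ commutes with $Y$, and it fixes $\omega$ by (1). Hence

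$$\langle\omega|X\otimes Y|\omega\rangle=\langle\Theta X^\dagger\omega|Y\omega\rangle .$$

Moreover $X$ commutes with $V_2$ and $X^\dagger\psi\perp\psi$, so

$$\|\Theta X^\dagger\omega\|^2=\|E_2^{1/2}W_2(X^\dagger\psi\otimes\Phi)\|^2\le\eta_2^2\,\|X^\dagger\psi\|^2 .$$

Together,

$$|\langle\omega|X\otimes Y|\omega\rangle|\le\eta_2\,\|X^\dagger\psi\|\,\|Y\omega\| . \tag{6}$$

In Beigi's terminology [16], this bounds a maximal correlation. For $\eta_2=0$, equations (5) and (6) show that *between the two interactions of any perfect monitor, the particles are in the product state $\varrho$.*

### 3.2 Two Families of Monitors

**Exchange Monitors**

Fix $\eta\in[0,1]$. The probe consists of one control qubit on each side and a copy of the particles, in the state

$$\varphi=\big(\sqrt\eta\,|00\rangle+\sqrt{1-\eta}\,|11\rangle\big)\otimes\psi .$$

Each interaction exchanges the particle with its local copy if the local control is 1. We take $E=|\varphi\rangle\langle\varphi|$. Then (1) holds and $\langle\varphi|W|\varphi\rangle=\eta+(1-\eta)P$. Thus

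$$\Omega=P+\eta^2(1-P),\qquad \tau=\eta P+(1-\eta)\varrho, \tag{7}$$

where $\tau$ is the state of the particles after only one of the interactions. In particular, every $\psi$ has monitors of every strength.

**Weyl Monitors**

Let $\psi$ be maximally entangled. For $g=(x,z)\in\mathbb Z_d^2$ put $w_g|j\rangle=e^{2\pi izj/d}|j+x\rangle$. Then

$$w_gw_{g'}=e^{2\pi i(zx'-xz')/d}\,w_{g'}w_g , \tag{8}$$

and $g\mapsto w_g\otimes\bar w_g$ is a representation of $\mathbb Z_d^2$ which fixes $\psi$. For a subgroup $G$ choose

$$\varphi=|G|^{-1/2}\sum_{g\in G}|g,g\rangle,\qquad U=\sum_{g\in G}w_g\otimes|g\rangle\langle g|,\qquad V=\sum_{g\in G}\bar w_g\otimes|g\rangle\langle g| ,$$

and $E=|\varphi\rangle\langle\varphi|$. This is a monitor.

The operator $\langle\varphi|W|\varphi\rangle$ is the average of the representation over $G$. It is therefore a projector and equals $\Omega$. Since $\operatorname{Tr}w_g=0$ for $g\neq0$,

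$$\operatorname{Tr}\Omega=d^2/|G| . \tag{9}$$

For $G=\mathbb Z_d^2$ the monitor is perfect.

## 4 Perfect Monitors

**Preliminary Remarks**

We shall evaluate (3) for the event that none of $n$ perfect monitors raises an alarm. The monitors may cooperate and may all be built differently. We first eliminate the devices from the expression and then evaluate what remains.

**Step I: Eliminating the Devices**

A perfect monitor satisfies

$$E_k^{1/2}W_k(\chi\otimes\Phi)=P\chi\otimes\Phi_k\qquad\text{for all }\chi\in\mathcal H. \tag{10}$$

Choose bases $X_\alpha$ and $Y_\beta$ of the operators on $\mathcal H_A$ and $\mathcal H_B$, and expand

$$U_k=\sum_\alpha X_\alpha\otimes a^k_\alpha,\qquad V_k=\sum_\beta Y_\beta\otimes b^k_\beta,\qquad P=\sum_{\alpha,\beta}t_{\alpha\beta}\,X_\alpha\otimes Y_\beta .$$

The contraction $N_k=\langle\psi|W_k|\psi\rangle$ acts on $\mathcal K_k$ and maps $\Phi$ to the unit vector $\Phi_k$. Hence $N_k^\dagger N_k\Phi=\Phi$. Comparing coefficients in (10) gives

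$$E_k^{1/2}a^k_\alpha b^k_\beta\,\Phi=t_{\alpha\beta}\,N_k\Phi .$$

Operators on different probes commute, so we can use this identity for one run after another. This yields

$$\prod_{k=1}^nE_k^{1/2}\ \mathcal U(\psi\otimes\Phi)=\Gamma\psi\otimes N_1\cdots N_n\Phi ,$$

where $N_1\cdots N_n\Phi$ is a unit vector and

$$\Gamma=\sum_{\alpha_1,\beta_1,\dots,\alpha_n,\beta_n}\Big(\prod_kt_{\alpha_k\beta_k}\Big)\,X_{\alpha_n}\cdots X_{\alpha_1}\otimes Y_{\beta_{\pi(n)}}\cdots Y_{\beta_{\pi(1)}} .$$

The operator $\Gamma$ depends only on $\psi$ and $\pi$.

**Step II: Cycles**

Use matrix units as bases. Run $k$ then contributes $\sqrt{\lambda_{i_k}\lambda_{j_k}}\,|i_k\rangle\langle j_k|\otimes|i_k\rangle\langle j_k|$, and the initial state contributes $\sqrt{\lambda_{i_0}}\,|i_0i_0\rangle$.

On $\{0,\dots,n\}$ define the permutations

$$c_A=(0\ 1\ \cdots\ n),\qquad c_B=(0\ \pi(1)\ \cdots\ \pi(n)),\qquad \gamma=c_B^{-1}c_A .$$

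A term of $\Gamma\psi$ is nonzero exactly if $j_k=i_{c_A^{-1}(k)}=i_{c_B^{-1}(k)}$ for $k=1,\dots,n$. This fixes the $j_k$ and requires $i_l=i_{\gamma(l)}$ for $l\ne n$. The equation for $l=n$, namely $i_n=i_{\pi(n)}$, follows from the others in its cycle.

So $i_l$ must be constant on each cycle of $\gamma$, and the corresponding term is

$$\lambda_{i_n}^{-1/2}\prod_{l=0}^n\lambda_{i_l}\ |i_ni_n\rangle .$$

Let $\ell_0$ be the length of the cycle containing $n$, and let $\ell_1,\dots,\ell_m$ be the lengths of the other cycles. Summing over one index per cycle gives

$$\Gamma\psi=p_{\ell_1}\cdots p_{\ell_m}\ \rho_A^{\ell_0-1}\psi . \tag{11}$$

Put $\kappa=\sum_{s=0}^m(\ell_s-1)$. Since $p_\ell\le\lambda_{\max}^{\ell-1}$, we have $\|\Gamma\psi\|^2\le\lambda_{\max}^{2\kappa}$, with equality if all $\lambda_i$ coincide.

**Step III: Counting Crossings**

Let $C$ be the $n\times n$ matrix over $\mathbb F_2$ with $C_{kl}=1$ exactly if runs $k$ and $l$ cross. Since $\kappa$ depends only on $\pi$, we may compute it with any state and any perfect monitors. Take $d=2$ and independent perfect Weyl monitors.

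Consider the branch in which the probes carry the labels $g_k=(x_k,z_k)$. By (8), bringing the operators at $B$ into the order they have at $A$ produces the sign $(-1)^{x^TCz}$. The reordered product fixes $\psi$. The amplitude for no alarm is therefore

$$4^{-n}\sum_{x,z\in\mathbb F_2^n}(-1)^{x^TCz}=2^{-\operatorname{rank}C}.$$

Step II gives $2^{-\kappa}$, so $\kappa=\operatorname{rank}C$. Combinatorial identities of this kind go back to Cohn and Lempel [17].

> **Result 1.** *For any $n$ perfect monitors, independent or cooperating,*
> $$\mathbb P(\text{no alarm})=p_{2\ell_0-1}\prod_{s=1}^mp_{\ell_s}^2\ \le\ \lambda_{\max}^{\,2\operatorname{rank}C}. \tag{12}$$
> *Equality holds for maximally entangled states. False alarms are absent if and only if no two runs cross.*

**Consequences**

*Two runs.* For a single crossing, $\gamma$ is a 3-cycle. Both runs report *clear* with probability $p_5$. By (10), applied to the terms of $\omega=\sum_\beta Y_\beta\psi\otimes b^2_\beta\Phi$, we have $E_1^{1/2}W_1\omega=W_1P\omega$. So run 1 reports *clear* with probability $\|P\omega\|^2=\langle\psi|\varrho|\psi\rangle=p_3$, and likewise run 2.

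This fixes the whole joint distribution. For the singlet, the probabilities of zero, one and two alarms are $1/16$, $6/16$ and $9/16$, whatever the devices.

*Continued monitoring.* Let the particles be at rest, and perform $N$ runs at the times $k\delta$, $k=1,\dots,N$. Perform $N$ further runs in a moving frame with $vL=h\delta$, where $h$ is a positive integer. Let the $l$-th of these meet $A$ at time $(l+\frac12)\delta$ and $B$ at time $(l+\frac12-h)\delta$.

Run $k$ of the first series crosses run $l$ of the second exactly if $k\le l<k+h$. The two off-diagonal blocks of $C$ are then triangular with unit diagonal, and the diagonal blocks vanish. Hence $\operatorname{rank}C=2N$, and a singlet passes all runs with probability exactly $16^{-N}$.

*Is the state destroyed?* After two crossing runs with two reports of *clear*, the unnormalized state is $\rho_A^2\psi$ by (11). The overall probability of ending orthogonal to $\psi$ is thus at least

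$$\|(1-P)\rho_A^2\psi\|^2=p_5-p_3^2 .$$

This is the variance of $\lambda_i^2$ under the distribution $(\lambda_i)$. It is positive unless all $\lambda_i$ coincide, so for unequal Schmidt coefficients damage to the state is unavoidable.

For maximally entangled states it can be avoided. Reordering Weyl monitors only produces phases on the branches of the probes, and the particles end in $\psi$ with certainty. *The destruction of the singlet described in [3] thus depends on the device, whereas the false alarms do not.*

## 5 Independent Monitors

**Preliminary Remarks**

One might hope to avoid false alarms by measuring gently. We shall bound the fidelity $F=\|P\omega\|^2$ of the intermediate state in terms of the strength, and then see what the other monitor makes of this state.

**Step I: The Intermediate Fidelity**

Consider the contraction $T=\langle\Phi_2|W_2|\Phi\rangle$ on $\mathcal H$. It fixes $\psi$, and therefore so does $T^\dagger$. For $\chi\perp\psi$ we use $\Phi_2=E_2^{1/2}\Phi_2$ to get

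$$\|T\chi\|\le\|E_2^{1/2}W_2(\chi\otimes\Phi)\|\le\eta_2\|\chi\| .$$

Hence $T=P+T^\perp$, where $T^\perp$ acts on $\psi^\perp$ and has norm at most $\eta_2$.

Now insert the two expressions (4) for $\omega$ on the two sides of $P$, and expand $U_2$ and $V_2$ as in section 4:

$$F=\langle\psi\otimes\Phi_2|U_2PV_2|\psi\otimes\Phi\rangle=\sum_{\alpha,\beta}\operatorname{Tr}(\rho_AX_\alpha)\operatorname{Tr}(\rho_BY_\beta)\,\langle\Phi_2|a^2_\alpha b^2_\beta|\Phi\rangle=\operatorname{Tr}(T\varrho). \tag{13}$$

The compression of $\varrho$ to $\psi^\perp$ is positive with trace $1-q$. Therefore

$$F\le q+(1-q)\,\eta_2 . \tag{14}$$

**Step II: The False Alarms**

Let $\tau$ be the state of the particles in $\omega$. For independent monitors, probe 1 is still uncorrelated with the particles in $\omega$. So (4), (2) and (14) give

$$f_1=\operatorname{Tr}\big((1-\Omega_1)\tau\big)\ge\nu_1(1-F)\ge(1-q)\,\nu_1(1-\eta_2).$$

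By (7), two exchange monitors turn both inequalities into equalities.

> **Result 2.** *Two crossing independent monitors satisfy*
> $$f_1\ge(1-q)\,\nu_1\big(1-\sqrt{1-\nu_2}\big),\qquad f_2\ge(1-q)\,\nu_2\big(1-\sqrt{1-\nu_1}\big). \tag{15}$$
> *For every $\psi$ and all $\nu_1,\nu_2\in[0,1]$, one pair of monitors attains both bounds.*

In particular $f_k\ge\frac12(1-q)\nu_1\nu_2$. The appendix shows that (15) is stable against small violations of (1).

**More Runs**

Take any number of independent monitors of positive strength, and purify each probe separately. If the orders at $A$ and $B$ agree, (1) shows that no alarm occurs.

Otherwise discard the longest common initial segment of the two orders, which leaves $\psi$ intact. Let $k$ be the first remaining run at $A$, and let $j_1,\dots,j_m$, with $m\ge1$, be the remaining runs which precede it at $B$.

Equation (13) applies to the succession of $j_1,\dots,j_m$, with $T$ the product of their individual operators $T$. Hence

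$$f_k\ge(1-q)\,\nu_k\,(1-\eta_{j_1}\cdots\eta_{j_m})>0 .$$

*Independent monitors of positive strength are free of false alarms exactly if no two of them cross.*

**More Particles**

For two runs on any number of particles, let $A$ comprise the particles at which run 1 comes first, and $B$ the others. Then (15) holds with the Schmidt coefficients of this partition. It remains sharp, because the exchange monitor works with one control qubit per particle in the state $\sqrt\eta\,|0\dots0\rangle+\sqrt{1-\eta}\,|1\dots1\rangle$.

## 6 Cooperating Monitors

### 6.1 A Complementarity Relation

**Preliminary Remarks**

Independence is essential in (15). Let the particles be in the singlet state. The experimenters choose one of the axes $x,y,z$ at random, *the same for all runs*, and every run measures only this component of the total spin, as in section 2.1.

Averaged over the axis, $\Omega=P+\frac13(1-P)$, so the strength is $2/3$. For each choice of axis all interactions commute, and their order is irrelevant. No false alarm ever occurs, however many frames take part.

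The intermediate state is still disturbed, as (14) demands. But the disturbance lies in the subspace which the other runs accept. We now ask how far such cooperation can go.

**Step I: Expanding an Observable**

Let $Z$ be bounded and self-adjoint on $\mathcal H\otimes\mathcal K_1$. On the support of $\rho_A$ choose the following operator basis $X_0,\dots,X_{r^2-1}$, orthonormal for the scalar product $\operatorname{Tr}(\rho_AX^\dagger X')$:

- the support projector $X_0$,
- $r-1$ further real diagonal matrices,
- the matrices $|i\rangle\langle j|/\sqrt{\lambda_j}$ with $i\ne j$.

Write $X_0ZX_0=\sum_sX_s\otimes Y_s$, with $Y_s$ acting on $\mathcal H_B\otimes\mathcal K_1$. This compression changes neither $\langle\omega|Z|\omega\rangle$ nor $\langle Z\rangle_0$, and it does not increase $\langle Z^2\rangle_0$. Put $z_s=\langle\omega|X_s\otimes Y_s|\omega\rangle$.

By orthonormality and (5), $\langle Z\rangle_0=z_0$ and $\langle Z^2\rangle_0\ge\sum_s\|Y_s\omega\|^2$. Since $\|Y_0\omega\|\ge|z_0|$,

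$$\langle\omega|Z|\omega\rangle-\langle Z\rangle_0=\sum_{s\ge1}z_s,\qquad \sum_{s\ge1}\|Y_s\omega\|^2\le\langle Z^2\rangle_0-\langle Z\rangle_0^2 .$$

**Step II: Estimating the Terms**

For $s\ge1$ we have $\langle\psi|X_s|\psi\rangle=0$, so (6) applies. If $X_s$ is diagonal, then $\|X_s^\dagger\psi\|=1$ and $|z_s|\le\eta_2\|Y_s\omega\|$.

The other indices come in pairs $s,s'$ belonging to $(i,j)$ and $(j,i)$. For such a pair $z_{s'}=\bar z_s$, because $Z$ is self-adjoint. Also

$$\|X_s^\dagger\psi\|\,\|X_{s'}^\dagger\psi\|=\sqrt{\lambda_i/\lambda_j}\,\sqrt{\lambda_j/\lambda_i}=1 .$$

Hence

$$|z_s|+|z_{s'}|=2\sqrt{|z_sz_{s'}|}\le2\eta_2\sqrt{\|Y_s\omega\|\,\|Y_{s'}\omega\|}\le\eta_2\big(\|Y_s\omega\|+\|Y_{s'}\omega\|\big).$$

Summing and applying the Cauchy-Schwarz inequality, we obtain

$$\big(\langle\omega|Z|\omega\rangle-\langle Z\rangle_0\big)^2\le(r^2-1)(1-\nu_2)\big(\langle Z^2\rangle_0-\langle Z\rangle_0^2\big). \tag{16}$$

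Now take $Z=1-\Pi_1$ and $\mu=\langle Z\rangle_0$. Since $Z^2\le Z$,

$$f_1\ge\sqrt\mu\,\Big(\sqrt\mu-\sqrt{(r^2-1)(1-\nu_2)(1-\mu)}\Big).$$

The positive part of the right side increases with $\mu$, and $\mu\ge(1-q)\nu_1$ by (2). So we may replace $\mu$ by $(1-q)\nu_1$.

If $f_1=0$, the resulting inequality rearranges to

$$\big[1-(1-q)\nu_1\big]\big[r^2-(r^2-1)\nu_2\big]\ge1 .$$

**Step III: Attaining the Bound**

Let $\psi$ be maximally entangled and let $k$ divide $d^2$. Write $k=k_1k_2$ with $k_1$ and $k_2$ dividing $d$. The subgroups

$$G_1=\tfrac d{k_1}\mathbb Z_d\times\tfrac d{k_2}\mathbb Z_d,\qquad G_2=k_2\mathbb Z_d\times k_1\mathbb Z_d$$

have orders $k$ and $d^2/k$. By (8), their Weyl monitors commute with each other, so crossing them causes no alarm.

Conjugate both monitors by $u\otimes\bar u$, with the same Haar-random unitary $u$. These conjugations fix $\psi$ and act irreducibly on $\psi^\perp$. The averaged operators therefore have the form $\Omega_j=P+(1-\nu_j)(1-P)$. Their traces are given by (9), so

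$$d^2-(d^2-1)\nu_1=d^2/k,\qquad d^2-(d^2-1)\nu_2=k .$$

By Carathéodory's theorem, a distribution on finitely many $u$ gives the same two averages. The chosen $u$ can thus be stored in a classical register in each half of each probe.

For $k=d$ we may take $G_1=G_2=\{0\}\times\mathbb Z_d$. Then any number of runs commute with one another.

> **Result 3.** *Any two crossing monitors satisfy*
> $$f_1\ge\mu-\sqrt{(r^2-1)(1-\nu_2)\,\mu(1-\mu)},\qquad \mu=(1-q)\nu_1 . \tag{17}$$
> *For a maximally entangled state, $f_1=0$ therefore requires*
> $$\big[d^2-(d^2-1)\nu_1\big]\big[d^2-(d^2-1)\nu_2\big]\ge d^2 . \tag{18}$$
> *For every factorization of $d^2$ into two positive integers, there are monitors with $f_1=f_2=0$ for which the brackets equal these integers. The largest common strength without false alarms is $d/(d+1)$, and it can be reached in any number of frames at once.*

For $\nu_2=1$, inequality (17) coincides with the first bound in (15). Cooperation thus gives no protection against a perfect monitor.

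### 6.2 Two Spin-½ Particles

For $\mathcal H=\mathbb C^2\otimes\mathbb C^2$ we can determine all strengths compatible with $f_1=f_2=0$. We derive the restrictions from $f_1=0$ alone, first for $\lambda_0\ne\lambda_1$ and then for the singlet.

**Partial Entanglement, Step I: A Selection Rule**

Write $U_2=\sum|i\rangle\langle j|\otimes a_{ij}$ and $V_2=\sum|i\rangle\langle j|\otimes b_{ij}$, and put $\theta_{ij}=\sqrt{\lambda_i/\lambda_j}$. By (1),

$$V_2(\psi\otimes\Phi)=U_2^\dagger(\psi\otimes\Phi_2),\qquad U_2(\psi\otimes\Phi)=V_2^\dagger(\psi\otimes\Phi_2).$$

In components these equations read

$$b_{ij}\Phi=\theta_{ij}\,a_{ij}^\dagger\Phi_2,\qquad a_{ij}\Phi=\theta_{ij}\,b_{ij}^\dagger\Phi_2 .$$

Let $Y$ act on $\mathcal K_1$. Substituting once in the right argument and once in the left gives

$$\langle b_{kl}\Phi|Yb_{ij}\Phi\rangle=\theta_{ij}\langle a_{ij}\Phi|Yb_{kl}^\dagger\Phi_2\rangle=\frac{\theta_{ij}}{\theta_{kl}}\langle a_{ij}\Phi|Ya_{kl}\Phi\rangle ,$$

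$$\langle b_{kl}\Phi|Yb_{ij}\Phi\rangle=\theta_{kl}\langle b_{ij}^\dagger\Phi_2|Ya_{kl}\Phi\rangle=\frac{\theta_{kl}}{\theta_{ij}}\langle a_{ij}\Phi|Ya_{kl}\Phi\rangle .$$

The left side therefore vanishes unless $\theta_{ij}=\theta_{kl}$.

For $\lambda_0\ne\lambda_1$, the number $\theta_{10}$ differs from the other three. So in

$$\omega=\sum_{i,j}\sqrt{\lambda_j}\,|ji\rangle\otimes b_{ij}\Phi ,$$

no operator on $\mathcal H\otimes\mathcal K_1$ has a matrix element between the term containing $|01\rangle$ and the other terms. As $1-\Pi_1\ge0$, it follows that

$$f_1\ge\lambda_0\,\langle b_{10}\Phi|D\,b_{10}\Phi\rangle,\qquad D=\langle01|1-\Pi_1|01\rangle .$$

**Partial Entanglement, Step II: A Blind Spot**

Let $Q$ be the projector on $\mathcal K_1$ onto the support of $D$. Since $0\le D\le1$ and $|01\rangle\perp\psi$,

$$\|Q\Phi\|^2\ge\langle\Phi|D|\Phi\rangle\ge\nu_1 .$$

If $f_1=0$, Step I gives $b_{10}Q\Phi=0$. By (5), the operators $|0\rangle\langle0|_A\otimes Q$ and $|0\rangle\langle0|_B\otimes Q$ have the same expectation in $\omega$. This means $\lambda_0\|b_{10}Q\Phi\|^2=\lambda_1\|b_{01}Q\Phi\|^2$, so also $b_{01}Q\Phi=0$. Thus $V_2$ is diagonal in the basis of particle $B$ when the probes are in the state $Q\Phi$.

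The unit vector $\chi=\sqrt{\lambda_1}\,|00\rangle-\sqrt{\lambda_0}\,|11\rangle$ is orthogonal to $\psi$. It arises from $\psi$ by a diagonal operator on $\mathcal H_B$, which can now be moved past both $V_2$ and $U_2$. Hence

$$W_2(\chi\otimes Q\Phi)=\chi\otimes Q\Phi_2 ,$$

and $E_2$ fixes this vector. Since $Q$ commutes with $\Pi_2\ge0$, we conclude

$$1-\nu_2\ge\langle\chi|\Omega_2|\chi\rangle\ge\|Q\Phi\|^2\ge\nu_1 . \tag{19}$$

**The Singlet, Step I: A Symmetry**

Now let $\psi$ be the singlet. The vectors $\psi_l=\sigma_l^A\psi$, $l=1,2,3$, form an orthonormal basis of $\psi^\perp$. Write

$$\omega^\perp=(1-P)\omega=\sum_l\psi_l\otimes\xi_l .$$

The total spin $J_k=\frac12(\sigma_k^A+\sigma_k^B)$ annihilates $\psi$ and satisfies $J_k\psi_l=i\sum_m\varepsilon_{klm}\psi_m$. By (5), $\langle\omega|J_k\otimes Y|\omega\rangle=0$ for every $Y$ on $\mathcal K_1$. This says

$$\langle\xi_l|Y\xi_m\rangle=\langle\xi_m|Y\xi_l\rangle . \tag{20}$$

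Let $\Lambda\ge0$ act on $\psi^\perp\otimes\mathcal K_1$, with blocks $\Lambda_{lm}=\langle\psi_l|\Lambda|\psi_m\rangle$. Positivity on the vector $\psi_l\otimes\xi_m-\psi_m\otimes\xi_l$ gives

$$2\operatorname{Re}\langle\xi_m|\Lambda_{lm}\xi_l\rangle\le\langle\xi_m|\Lambda_{ll}\xi_m\rangle+\langle\xi_l|\Lambda_{mm}\xi_l\rangle .$$

Summing over $l,m$ and using (20) on the left, we find

$$\langle\omega^\perp|\Lambda|\omega^\perp\rangle\le\Big\langle\omega^\perp\Big|\sum_l\Lambda_{ll}\Big|\omega^\perp\Big\rangle . \tag{21}$$

**The Singlet, Step II: What Run 1 Must Accept**

Define

$$\Pi^\perp=(1-P)\Pi_1(1-P),\qquad M=\sum_l\langle\psi_l|\Pi_1|\psi_l\rangle,\qquad S=M^{1/2}.$$

The operators $M$ and $S$ act on $\mathcal K_1$. Since $\varrho=1/4$,

$$4\langle\Pi^\perp\rangle_0=\langle M\rangle_0=\sum_l\langle\psi_l|\Omega_1|\psi_l\rangle\le3(1-\nu_1). \tag{22}$$

If $f_1=0$, then $\Pi_1$ fixes $\omega$. It also fixes $P\omega=\psi\otimes\langle\psi|V_2|\psi\rangle\Phi$, because it fixes $\psi\otimes\Phi$ and commutes with operators on $\mathcal K_2$. Hence $\Pi^\perp\omega^\perp=\omega^\perp$.

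Suppose $\omega^\perp\neq0$ and normalize it to a unit vector $\zeta$, so that $\Pi^\perp\ge|\zeta\rangle\langle\zeta|$. For $\epsilon>0$ put $R=(M+\epsilon)^{-1}$ and apply (21) to $\Lambda=R\,\Pi^\perp R$:

$$\langle\zeta|R|\zeta\rangle^2\le\langle\zeta|R\,\Pi^\perp R|\zeta\rangle\le\langle\zeta|RMR|\zeta\rangle\le\langle\zeta|R|\zeta\rangle .$$

So $\langle\zeta|R|\zeta\rangle\le1$. Jensen's inequality for $t\mapsto t^{-1/2}$ then gives $\langle\zeta|(M+\epsilon)^{1/2}|\zeta\rangle\ge1$. Letting $\epsilon\to0$,

$$\langle\omega^\perp|S-1|\omega^\perp\rangle\ge0 . \tag{23}$$

This holds trivially if $\omega^\perp=0$.

**The Singlet, Step III: A Test Observable**

For $r=2$, inequality (16) and $2\sqrt{ab}\le a+b$ imply

$$2\langle\omega|Z|\omega\rangle-\langle Z^2\rangle_0\le3(1-\nu_2)+2\langle Z\rangle_0-\langle Z\rangle_0^2\le4-3\nu_2 . \tag{24}$$

We choose

$$Z=P\otimes(4-2S)+2\,\Pi^\perp .$$

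Using $\Pi^\perp\omega^\perp=\omega^\perp$, equation (5) for $S$, and (23),

$$\langle\omega|Z|\omega\rangle=4-2\langle S\rangle_0+2\langle\omega^\perp|S-1|\omega^\perp\rangle\ge4-2\langle S\rangle_0 .$$

The two summands of $Z$ have orthogonal supports, and $(\Pi^\perp)^2\le\Pi^\perp$. Therefore

$$\langle Z^2\rangle_0\le\tfrac14\big\langle(4-2S)^2\big\rangle_0+\langle M\rangle_0=4-4\langle S\rangle_0+2\langle M\rangle_0 .$$

On inserting both estimates into (24), the terms with $\langle S\rangle_0$ cancel and leave $3\nu_2\le2\langle M\rangle_0$. With (22) this is

$$2\nu_1+\nu_2\le2 . \tag{25}$$

By symmetry, $f_2=0$ implies $\nu_1+2\nu_2\le2$.

**Attaining the Bounds**

For every state, the pairs $(0,0)$, $(1,0)$ and $(0,1)$ are reached by letting at most one run be a perfect exchange monitor, while any other run does nothing and reports *clear*. For the singlet we also have $(\frac23,\frac23)$.

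In all these arrangements $\Omega_k=P+(1-\nu_k)(1-P)$. Choosing among them by a shared random variable therefore averages the strengths and keeps $f_1=f_2=0$. The resulting convex hulls are exactly the regions allowed by (19), and by (25) with its mirror image.

> **Result 4.** *Let $\psi$ be an entangled state of two spin-½ particles, and let $\nu_1,\nu_2\in[0,1]$. Two crossing monitors with these strengths and without false alarms exist if and only if*
> $$\nu_1+\nu_2\le1\qquad\text{in the case }\lambda_0\neq\lambda_1,$$
> $$2\nu_1+\nu_2\le2\ \text{ and }\ \nu_1+2\nu_2\le2\qquad\text{in the case }\lambda_0=\lambda_1 .$$
> *Shared randomness suffices to reach every such pair. Entanglement between the two devices adds nothing.*

For a partially entangled pair, the experimenters can thus do no better than to draw lots for who may measure. The jump from $1/2$ to $2/3$ at the singlet refers to the exact absence of alarms.

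## 7 Conclusion

The impossibility suggested by Beck's calculation holds for all perfect monitors and for all independent monitors of positive strength, with the exact costs (12) and (15). Its general form is a statement about the readings of the devices, since the singlet itself can survive.

For cooperating monitors it is replaced by a trade-off between the two strengths. We have found this trade-off completely for two spin-½ particles, and its symmetric optimum for all maximally entangled states. In higher dimensions (17) remains a necessary condition, but I have not determined the full region of attainable strengths there.

By (3), all these limits depend only on the order of events along the two world-lines. A distinguished foliation gives no advantage to the experimenter whose runs happen to lie on its leaves.

## 8 Appendix: Imperfect Devices

A real device satisfies (1) only approximately. Suppose that run $k$, operated alone on $\psi$, reports *clear* and preserves $\psi$ with probability at least $1-\epsilon_k$:

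$$\langle\psi\otimes\Phi|W_k^\dagger(P\otimes E_k)W_k|\psi\otimes\Phi\rangle\ge1-\epsilon_k .$$

We keep the definitions of $\nu_k$, $\eta_k$, $\omega=V_2(\psi\otimes\Phi)$ and $F=\|P\omega\|^2$.

**The Fidelity**

Define $\Phi_2=E_2\langle\psi|W_2|\psi\rangle\Phi$, which has norm at most one. Because $(1-P\otimes E_2)^2\le1-P\otimes E_2$,

$$\|W_2(\psi\otimes\Phi)-\psi\otimes\Phi_2\|\le\sqrt{\epsilon_2}. \tag{26}$$

With $T=\langle\Phi_2|W_2|\Phi\rangle$, the calculation (13) now gives $F\le|\operatorname{Tr}(T\varrho)|+\sqrt{\epsilon_2}$.

The operator $T$ is a contraction. As $\Phi_2$ is $E_2^{1/2}$ applied to a vector of norm at most one, we still have $\|T\chi\|\le\eta_2\|\chi\|$ for $\chi\perp\psi$. The two diagonal blocks of $T$ with respect to $P$ therefore contribute at most $q+(1-q)\eta_2$ to $|\operatorname{Tr}(T\varrho)|$.

By (26), both $(1-P)T\psi$ and $(1-P)T^\dagger\psi$ have norm at most $\sqrt{\epsilon_2}$. Also $\|(1-P)\varrho\psi\|^2\le q-q^2\le\frac14$. The two off-diagonal blocks together contribute at most $\sqrt{\epsilon_2}$. Hence

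$$F\le q+(1-q)\eta_2+2\sqrt{\epsilon_2}.$$

**The False Alarms**

For independent devices $\sqrt{f_1}=\|(1-\Omega_1)^{1/2}\omega\|$. The operator $(1-\Omega_1)^{1/2}$ maps $(1-P)\omega$ to a vector of norm at least $\sqrt{\nu_1(1-F)}$, and $P\omega$ to one of norm at most $\sqrt{\epsilon_1}$. The triangle inequality gives

$$\sqrt{f_1}\ \ge\ \sqrt{\nu_1\big[(1-q)(1-\eta_2)-2\sqrt{\epsilon_2}\,\big]_+}\ -\ \sqrt{\epsilon_1},$$

where $[\,\cdot\,]_+$ is the positive part. *Result 2 is thus stable, with error terms independent of all dimensions.*
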